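\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Particle Filtering with Invertible Flows\\ that Follow the Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The particle flow particle filter of Li and Coates has cheap, exact importance weights because its flow is invertible. Their invertibility theorem restricts the step sizes, and it linearizes the measurement function along an auxiliary trajectory instead of at the particle. We remove both restrictions. The continuous flow linearized at the particle is shown to be a global diffeomorphism for every $C^2$ measurement function, although explicit discretizations can lose this property at every step size. We restore it by drawing each linearization point close to the particle. The resulting map is invertible for every $C^1$ measurement function and all step sizes, and its exact weights need two linearizations per step and no second derivatives. Under a rank condition near the measured level set, all moments of the normalized weights are bounded uniformly in the measurement noise level $\sigma$, using only $O(\log\log(1/\sigma))$ steps. This order is optimal. In contrast, the weights of the original filter collapse as $\sigma\to0$ on curved level sets, however many steps are taken.
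\end{abstract}

\section{Introduction}
\label{sec:intro}

A particle filter represents the posterior distribution of a hidden state by weighted samples. If these are proposed from the dynamic model~\cite{gordon}, an accurate measurement leaves almost all of the weight on a few of them. Particle flows respond by moving the samples towards the posterior along a differential equation. The exact Daum--Huang (EDH) flow~\cite{daum} does this without error for linear Gaussian models. Its localized version (LEDH)~\cite{ding} treats nonlinear models by linearizing at each particle.

For a nonlinear model the transported samples need importance weights, and the change of variables formula supplies them if the flow is invertible. Li and Coates~\cite{li} based their particle flow particle filter (PF-PF) on this observation. Their main theorem states that the discretized flow is invertible if the measurement function is $C^1$, the noiseless dynamics are bounded, and each step is smaller than a threshold that depends on the covariances and on a bound for the measurement Jacobian. The flow in that theorem is linearized along an auxiliary trajectory that ignores the particle's process noise, so it is an affine map. They leave open the design of a filter that uses the actual particle values and still has inexpensive weight updates.

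This paper gives such a filter. Our contributions are as follows:
(i) we show that the theorem of~\cite{li} needs neither the step-size condition nor the boundedness assumption (Theorem~\ref{thm:aux});
(ii) we prove that the continuous LEDH flow, linearized at the particle, is a global diffeomorphism without any growth condition, and that explicit discretizations do not inherit this (Theorem~\ref{thm:ode}, Proposition~\ref{prop:nogo});
(iii) we construct a randomized discretization that is invertible and has exact weights for all step sizes (Theorem~\ref{thm:main});
(iv) we bound its weight moments and filtering error uniformly in the noise level $\sigma$, with $O(\log\log(1/\sigma))$ steps (Theorem~\ref{thm:uniform}, Corollary~\ref{cor:filter});
(v) we prove that affine flows have no such bound on curved level sets, and that the order of the number of steps is optimal (Theorems~\ref{thm:affine} and~\ref{thm:lower}).

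Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:ps} states the problem and Section~\ref{sec:flow} recalls the flows. Section~\ref{sec:inv} contains the invertibility results and the algorithm. Section~\ref{sec:noise} analyses highly informative measurements, and Section~\ref{sec:conc} concludes.

\subsection{Related Work}
\label{sec:related}

Besides~\cite{li}, the closest work is that of Bunch and Godsill~\cite{bunch}. They linearize at the particle and solve the linearized flow in closed form over each step, and we use their solution. Their weights involve second derivatives and Sylvester equations. Because their step need not be invertible, the weights are exact only in the limit of vanishing step size. The invertible flow of~\cite{li} has since been used in sequential Markov chain Monte Carlo (MCMC)~\cite{lipal} and in multiobject tracking~\cite{zhang}.

Several samplers are known to be robust to small noise. Laplace-based importance sampling is robust when the posterior concentrates at a point~\cite{schillings}. Manifold lifting~\cite{au} treats concentration on a manifold by constrained MCMC. Zhumekenov et al.~\cite{zhumekenov} construct particle filters that are robust to low and degenerate noise when the observation is linear in the state, and Beh et al.~\cite{beh} study filtering on the manifolds defined by noiseless observations. We do not know of an earlier noise-uniform weight bound for a particle flow with nonlinear measurements.

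Our construction uses three established devices. Auxiliary variables are given a backward kernel, as in sequential Monte Carlo samplers~\cite{delmoral}. Invertibility comes from triangular updates, as in coupling layers~\cite{dinh}. Proposals are combined in a defensive mixture~\cite{hesterberg,veach}, whose components are the points of an orbit, as in~\cite{thin}. The lower bound is an adversary argument of the kind used in information-based complexity~\cite{traub}.

\section{Problem Statement}
\label{sec:ps}

We wish to approximate the law $\pi_k$ of $x_k\in\R^d$ given measurements $z_1,\ldots,z_k\in\R^S$ in the model
\begin{align*}
x_0&\sim p_0,\qquad x_k=g_k(x_{k-1},v_k),\\
z_k\mid x_k&\sim \mathcal N(h_k(x_k),\sigma^2R).
\end{align*}
Here $v_k$ is the process noise, $R$ is positive definite, $\sigma>0$, and $h_k$ is $C^1$. The transition density is positive and can be sampled and evaluated.

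Fix a time $k$ and an ancestor $x_{k-1}$. The flow uses a predicted state $\bar x$ and a positive definite matrix $P$. In~\cite{li}, $\bar x=g_k(x_{k-1},0)$ and $P$ comes from a Kalman-type recursion. We work with $\eta=P^{-1/2}(x_k-\bar x)$, write $p(\eta)$ for its density given the ancestor, and put
\begin{align*}
r(\eta)&=R^{-1/2}\big(z_k-h_k(\bar x+P^{1/2}\eta)\big),& H&=-Dr,\\
\ell(\eta)&=e^{-\tau|r(\eta)|^2/2},& \tau&=\sigma^{-2}.
\end{align*}
Let $Z=\int p\ell$. A random pair $(\eta,w)$ with $w\ge0$ is \emph{exactly weighted} if
\begin{equation}
\E[wf(\eta)]=\int f\,p\,\ell\quad\text{for all bounded measurable }f.
\label{eq:exact}
\end{equation}
This is what a particle filter requires of its incremental weight $w$. For many independent draws, the ratio of the effective sample size to the number of draws tends to $Z^2/\E w^2$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $H^+$ for the pseudoinverse, and $\phi$ for the standard normal density on $\R^d$.

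\section{Particle Flows}
\label{sec:flow}

We rescale the usual pseudo-time $\lambda\in[0,1]$ to $t=\lambda\tau\in[0,\tau]$.

\subsection{The exact Daum--Huang flow}

Linearize at a point $y$. With $H=H(y)$, define
\begin{align*}
\nu&=r(y)+Hy,& r_y(\eta)&=\nu-H\eta,\\
K_t&=(I+tHH^T)^{-1},& \Sigma_t&=(I+tH^TH)^{-1}.
\end{align*}
In our coordinates the EDH drift~\cite{daum,ding} is $A\eta+b$, where $A=-\frac12H^TK_tH$ and $b=(I+2tA)(I+tA)H^T\nu$. Since $I+2tA=\Sigma_t$ and $\Sigma_tH^T=H^TK_t$, it equals
\begin{equation}
\zeta_t(\eta;y)=\tfrac12H^TK_t\big(r_y(\eta)+K_t\nu\big).
\label{eq:drift}
\end{equation}

\subsection{The localized flow}

The LEDH flow linearizes at the moving particle:
\begin{equation}
\dot\eta=\zeta_t(\eta;\eta),\qquad 0\le t\le\tau.
\label{eq:ledh}
\end{equation}

\subsection{Numerical implementation}

Take $0=t_0<\cdots<t_N=\tau$. For a linearization point $y$, the \emph{Euler step} of~\cite{li} is
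\begin{equation}
F_j(\eta;y)=\eta+(t_j-t_{j-1})\zeta_{t_j}(\eta;y).
\label{eq:euler}
\end{equation}
With $y$ held fixed the flow can also be solved exactly~\cite{bunch}. Setting $\hat\eta_t=t\Sigma_tH^T\nu$, this gives the \emph{closed-form step}
\begin{equation}
F_j(\eta;y)=\hat\eta_{t_j}+\Sigma_{t_j}^{1/2}\Sigma_{t_{j-1}}^{-1/2}(\eta-\hat\eta_{t_{j-1}}).
\label{eq:closed}
\end{equation}
Both steps are affine in $\eta$. We denote the linear part by $M_j(y)$ and the inverse with respect to $\eta$ by $F_j^{-1}(\cdot;y)$. Section~\ref{sec:inv} applies to either step.

\section{Invertible Flows without Step-Size Restrictions}
\label{sec:inv}

\subsection{Linearization along an auxiliary trajectory}

The filters of~\cite{li} apply $\eta_j=F_j(\eta_{j-1};y_j)$ with points $y_j$ that do not depend on $\eta_0$. For these, an elementary spectral computation suffices.

\begin{theorem}
\label{thm:aux}
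For every partition and every $y$, the matrix $M_j(y)$ is symmetric. Its eigenvalues lie in $(\frac12,1]$ for the Euler step and in $(0,1]$ for the closed-form step. Hence for any fixed $y_1,\ldots,y_N$ the map $\eta_0\mapsto\eta_N$ is invertible, with Jacobian determinant $\prod_j\det M_j(y_j)\in(0,1]$.
\end{theorem}
\begin{IEEEproof}
Put $s=t_{j-1}$ and $t=t_j$. Each matrix is a function of $H^TH$. An eigenvalue $\mu^2\ge0$ of $H^TH$ gives the eigenvalue
\[
1-\frac{(t-s)\mu^2}{2(1+t\mu^2)}\qquad\text{or}\qquad
\Big(\frac{1+s\mu^2}{1+t\mu^2}\Big)^{1/2},
\]
respectively. The bounds follow from $0\le s<t$.
\end{IEEEproof}

\subsection{Linearization at the particle}

The drift in~\eqref{eq:ledh} need not be globally Lipschitz or of linear growth. Nevertheless, an exact identity prevents trajectories from escaping in either direction of time.

\begin{lemma}
\label{lem:energy}
Along any solution of~\eqref{eq:ledh}, the function $V(t)=|\eta|^2+t|r(\eta)|^2$ satisfies
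\[
\dot V=|K_t\nu|^2,\qquad 0\le\dot V\le V/t\quad(t>0),
\]
where $K_t$ and $\nu$ are evaluated at $y=\eta$.
\end{lemma}
\begin{IEEEproof}
Write $K=K_t$. We have $\nu=r+H\eta$ and $tKHH^T=I-K$, so
\[
KH(\eta-tH^Tr)=KH\eta-(I-K)r=K\nu-r.
\]
By~\eqref{eq:drift},
\begin{align*}
\dot V&=|r|^2+2(\eta-tH^Tr)^T\dot\eta\\
&=|r|^2+(K\nu-r)^T(K\nu+r)=|K\nu|^2.
\end{align*}
Since $0\prec K\preceq I$,
\[
t|K\nu|^2\le t\nu^TK\nu=\min_u\big(|u|^2+t|\nu-Hu|^2\big).
\]
Taking $u=\eta$ bounds the minimum by $V$.
\end{IEEEproof}

\begin{theorem}
\label{thm:ode}
If $r$ is $C^2$, every solution of~\eqref{eq:ledh} extends to all of $[0,\tau]$, and the flow map $\Phi:\eta(0)\mapsto\eta(\tau)$ is a $C^1$ diffeomorphism of $\R^d$.
\end{theorem}
\begin{IEEEproof}
The drift is $C^1$, so solutions are locally unique and can be continued as long as they stay bounded. Any local solution is defined at some $s>0$. By Lemma~\ref{lem:energy}, $V$ is nondecreasing and $V/t$ is nonincreasing. Thus $|\eta(t)|^2\le V(s)$ for $t\le s$, and $|\eta(t)|^2\le V(s)\tau/s$ for $t\ge s$. The solution therefore extends to $[0,\tau]$. Solving backwards from $\tau$ gives the inverse of $\Phi$. Both maps are $C^1$ by differentiable dependence on initial data.
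\end{IEEEproof}

Small steps do not carry this theorem over to discrete time.

\begin{proposition}
\label{prop:nogo}
(a) Let $d=S=1$ and $r(\eta)=-\sin\eta$. For every partition, the Euler scheme $\eta_j=F_j(\eta_{j-1};\eta_{j-1})$ is not injective.

(b) Let a scheme assign a map $T_r$ to each smooth $r$. Assume that $T_r(\eta)$ is unchanged when $r$ is altered outside any neighbourhood of some finite set $E_r(\eta)$, and that $T_r(y)=y$ whenever $r$ is constant near $y$. If $T_r(\eta)\notin E_r(\eta)\cup\{\eta\}$ for some $r$ and $\eta$, then there are smooth $\tilde r$, arbitrarily close to $r$ in the uniform norm, for which $T_{\tilde r}$ is not injective.
\end{proposition}
\begin{IEEEproof}
(a) The first step fixes the points $(i\pm\frac12)\pi$, where $H=0$. It moves $i\pi$ to the right by $t_1i\pi/(2(1+t_1)^2)$, which exceeds $\pi/2$ for large integers $i$. By continuity, some point of $((i-\frac12)\pi,i\pi)$ is sent to the fixed point $(i+\frac12)\pi$.

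(b) Let $y=T_r(\eta)$. Modify $r$ in a small closed ball about $y$, disjoint from $E_r(\eta)$, so that it becomes constant near $y$. Then $T_{\tilde r}(\eta)=y=T_{\tilde r}(y)$, and $y\ne\eta$.
\end{IEEEproof}

The two assumptions in (b) hold for every explicit Runge--Kutta method with prescribed steps applied to~\eqref{eq:ledh}. They also hold for~\eqref{eq:closed} with $y=\eta$.

\subsection{The tethered flow}

We avoid this obstruction by linearizing at a random point near the particle. Choose any radii $\delta_j>0$ and define $G_j(\eta)=F_j^{-1}(\eta;\eta)$. The \emph{tethered step} maps $(\eta_{j-1},\xi_j)$ to $(\eta_j,\xi_j')$ by
\begin{equation}
\begin{aligned}
y_j&=\eta_{j-1}+\delta_j\xi_j,\qquad \eta_j=F_j(\eta_{j-1};y_j),\\
\xi_j'&=(y_j-G_j(\eta_j))/\delta_j.
\end{aligned}
\label{eq:fwd}
\end{equation}
The point $G_j(\eta_j)$ is an estimate of $\eta_{j-1}$ computed from $\eta_j$ alone. Hence the step can be undone explicitly:
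\begin{equation}
\begin{aligned}
y_j&=G_j(\eta_j)+\delta_j\xi_j',\qquad \eta_{j-1}=F_j^{-1}(\eta_j;y_j),\\
\xi_j&=(y_j-\eta_{j-1})/\delta_j.
\end{aligned}
\label{eq:bwd}
\end{equation}

Algorithm~\ref{alg} also lets a particle enter the flow at a random index $n$, chosen with probabilities $\alpha_0,\ldots,\alpha_N$. The choice $\alpha_0=1$ is allowed here; later entries will control the tails of the weights in Section~\ref{sec:noise}. The weight is
\begin{align}
w&=\frac{p(\eta_N)\ell(\eta_N)}{\sum_{n=0}^N\alpha_n\,p(\eta_n)\prod_{j>n}\theta_j^{-1}},\label{eq:w}\\
\theta_j&=\det M_j(y_j)\,\frac{\phi(\xi_j')}{\phi(\xi_j)}.\nonumber
\end{align}
If $r$ is affine then $\xi_j'=\xi_j$, and for $\alpha_0=1$ we recover the weight of~\cite{li}.

\begin{algorithm}[t]
\caption{Tethered flow update of one particle.}
\label{alg}
\begin{algorithmic}[1]
\STATE Given the ancestor and $z_k$, form $\bar x$, $P$, $p$ and $r$.
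\STATE Draw $n$ with probability $\alpha_n$, and draw $\eta_n\sim p$.
\FOR{$j=n+1,\ldots,N$}
\STATE Draw $\xi_j\sim\phi$ and compute $y_j,\eta_j,\xi_j'$ by~\eqref{eq:fwd}.
\ENDFOR
\FOR{$j=n,n-1,\ldots,1$}
\STATE Draw $\xi_j'\sim\phi$ and compute $y_j,\eta_{j-1},\xi_j$ by~\eqref{eq:bwd}.
\ENDFOR
\STATE Return $x_k=\bar x+P^{1/2}\eta_N$ and the incremental weight~\eqref{eq:w}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Let $r$ be $C^1$. For every partition and all $\delta_j>0$, the map
\[
(\eta_0,\xi_1,\ldots,\xi_N)\mapsto(\eta_N,\xi_1',\ldots,\xi_N')
\]
is a homeomorphism of $\R^{d(N+1)}$, and it multiplies Lebesgue measure by the local factor $\prod_j\det M_j(y_j)$. For all entry probabilities, the pair $(\eta_N,w)$ of Algorithm~\ref{alg} is exactly weighted. If $\alpha_N>0$, then $w\le\ell(\eta_N)/\alpha_N$.
\end{theorem}
\begin{IEEEproof}
By Theorem~\ref{thm:aux}, the maps~\eqref{eq:fwd} and~\eqref{eq:bwd} are well defined and continuous, and they are mutually inverse. The step factors as
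\[
(\eta_{j-1},\xi_j)\mapsto(\eta_{j-1},y_j)\mapsto(\eta_j,y_j)\mapsto(\eta_j,\xi_j').
\]
Each arrow fixes one block and is an invertible affine map of the other. The determinants are $\delta_j^d$, $\det M_j(y_j)$ and $\delta_j^{-d}$. Fubini's theorem, which needs no derivative of $H$, gives
\[
d\eta_j\,d\xi_j'=\det M_j(y_j)\,d\eta_{j-1}\,d\xi_j.
\]
Composing the steps proves the first assertion.

Use $(\eta_N,\xi_1',\ldots,\xi_N')$ as coordinates for the whole path. Given entry at $n$, the variables $\xi'_{1},\ldots,\xi'_n$, $\eta_n$ and $\xi_{n+1},\ldots,\xi_N$ are drawn independently. Changing variables in steps $n+1,\ldots,N$ shows that the path has density
\[
q_n=p(\eta_n)\prod_{j>n}\theta_j^{-1}\prod_{j=1}^N\phi(\xi_j')>0.
\]
Thus $w=\Gamma/q$, where $q=\sum_n\alpha_nq_n$ is the density of the sampled path and
\begin{equation}
\Gamma=p(\eta_N)\ell(\eta_N)\prod_{j=1}^N\phi(\xi_j').
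\label{eq:gamma}
\end{equation}
Hence $\E[wf(\eta_N)]=\int f\Gamma=\int fp\ell$. Keeping only the term $n=N$ in~\eqref{eq:w} gives the bound.
\end{IEEEproof}

The proof does not use the form of $\ell$. It applies to non-Gaussian likelihoods, with $r$ serving only to steer the flow.

\subsection{Implementation and complexity}

Each step linearizes twice, at $y_j$ and at $\eta_j$. A thin singular value decomposition of $H$ gives $F_j$, its inverse and $\det M_j$ in $O(dS\min(d,S))$ operations. The cost of a step therefore has the same order as in the LEDH filter of~\cite{li}. The weight needs at most $N+1$ evaluations of $p$.

The scheme does discretize~\eqref{eq:ledh}. Let $r$ be $C^2$, fix $\eta_0$ and $\tau$, and put
\[
\Delta=\max_j\big(t_j-t_{j-1}+\delta_j|\xi_j|\big).
\]
On a compact neighbourhood of the trajectory given by Theorem~\ref{thm:ode}, the drift $\zeta_t(\eta;y)$ is Lipschitz in all its arguments. There, either step equals the ordinary Euler step for~\eqref{eq:ledh} up to $O((t_j-t_{j-1})\Delta)$. The discrete Gronwall inequality gives $|\eta_N-\Phi(\eta_0)|=O(\Delta)$ as $\Delta\to0$.

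\section{Highly Informative Measurements}
\label{sec:noise}

Exact weights can still have a large variance. We now bound their moments uniformly over $0<\sigma\le1$.

\subsection{Assumptions and parameter values}

Let $\kappa\ge1$, and let $\varrho\ge1$ be an integer.
\begin{itemize}
\item[(A1)] Within distance $1/\kappa$ of $U=\{|r|\le1/\kappa\}$, the function $r$ is $C^2$ with $\|D^2r\|\le\kappa$, and $H$ has rank $\varrho$ with nonzero singular values in $[1/\kappa,\kappa]$.
\item[(A2)] $p$ is $C^1$, $p(\eta)\le\kappa e^{-|\eta|/\kappa}$, and $|\nabla\log p(\eta)|\le\kappa(1+|\eta|)$.
\item[(A3)] Some $\eta^*$ with $|\eta^*|\le\kappa$ satisfies $|r(\eta^*)|\le\min(\kappa\sigma,1/\kappa)$.
\end{itemize}
Away from $U$, the function $r$ need only be $C^1$. The level set may be curved, disconnected or unbounded, and the rank may be smaller than both $d$ and $S$. For example, all three conditions hold for some $\kappa$ if $p$ is Gaussian and $r$ is a proper $C^2$ map that attains $0$ as a regular value.

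We use the closed-form step. Fix a sequence $0=\bar t_0<\bar t_1<\cdots$ with
\[
\liminf_j\bar t_j/\bar t_{j-1}>1,\qquad \bar t_j\le\bar t_{j-1}^{3/2}\ \text{ for large }j.
\]
Let $N$ be the first index with $\bar t_N\ge\tau$. Put $t_j=\bar t_j$ for $j<N$, and $t_N=\tau$. For fixed $\delta,\alpha>0$, take
\begin{equation}
\delta_j=\delta/\sqrt{1+t_{j-1}},\qquad \alpha_n\ge\alpha2^{-n}.
\label{eq:design}
\end{equation}
Geometric grids are allowed. So is $\bar t_j=2^{(3/2)^{j-1}}$ for $j\ge1$, which gives $N=O(\log\log(1/\sigma))$ as $\sigma\to0$.

Positive constants $c,C$ may change from line to line. They depend only on $d,S,\kappa,\delta,\alpha$, the sequence $(\bar t_j)$, and the order of any moment considered. They never depend on $\sigma$.

\subsection{Noise-uniform bounds}

We first estimate the mass near the level set.

\begin{lemma}
\label{lem:volume}
Under (A1) and (A2), for each $m\ge0$,
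\[
\int p\,\ell\,\big(1+|\eta|+\sqrt\tau|r|\big)^m\,d\eta\le C\sigma^\varrho.
\]
If (A3) also holds, then $Z\ge c\sigma^\varrho$.
\end{lemma}
\begin{IEEEproof}
For $\eta^*\in U$, put $H_*=H(\eta^*)$ and $\Theta=u+v$, where
\[
u=H_*^+\big(r(\eta^*)-r(\eta)\big),\quad v=(I-H_*^+H_*)(\eta-\eta^*).
\]
Here $u$ lies in the $\varrho$-dimensional row space of $H_*$, and $v$ in its orthogonal complement. On the ball of radius $a=1/(2\kappa^2)$ about $\eta^*$,
\[
\|D\Theta-I\|=\|H_*^+(H-H_*)\|\le\tfrac12.
\]
So $\Theta$ is a diffeomorphism of this ball onto a set containing the ball of radius $a/2$ about $0$. Both $\Theta$ and its inverse are $2$-Lipschitz.

Let $Q$ be a cube of diameter $a/2$. We claim that
\begin{equation}
\operatorname{vol}\{\eta\in Q:|r(\eta)|\le\varepsilon\}\le C\varepsilon^\varrho\qquad(\varepsilon>0).
\label{eq:vol}
\end{equation}
This is trivial if $\varepsilon>1/\kappa$ or the set is empty. Otherwise choose $\eta^*$ in the set. On the set we have $|u|\le2\kappa\varepsilon$ and $|v|\le a$, which proves~\eqref{eq:vol}. Summing over the shells $i\sigma\le|r|<(i+1)\sigma$ gives $\int_Qe^{-\tau|r|^2/4}\le C\sigma^\varrho$. The integrand in the lemma is at most $Ce^{-|\eta|/(2\kappa)}e^{-\tau|r|^2/4}$. Summing over a tiling by such cubes gives the upper bound.

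For the lower bound, take $\eta^*$ from (A3) and regard $r$ as a function of $(u,v)$ on the ball of radius $a/2$. Then $H_*^+\partial_ur=-I$ and $H_*^+\partial_vr=0$. Since $Dr$ has rank $\varrho$, its range is that of $\partial_ur$, on which $H_*^+$ is injective. Hence $\partial_vr=0$, and $|r|\le\kappa\sigma+2\kappa|u|$. It follows that $\ell\ge c$ where $|u|<\sigma a/4$ and $|v|<a/4$, a set of volume at least $c\sigma^\varrho$. Also $p\ge c$ on this set. Indeed, the tail bound in (A2) forces $p\ge c$ somewhere in a ball of radius $C$, and the gradient bound extends this to any ball of bounded radius about $0$.
\end{IEEEproof}

Next we follow one step backwards. Define
\[
B_j=|\eta_j|+\sqrt{t_j}\,|r(\eta_j)|.
\]

\begin{lemma}
\label{lem:step}
Assume (A1) and (A2). Write $s=t_{j-1}$, $t=t_j$ and $\beta=s^{1/16}$. There are constants $s_*$ and $C_1$ with the following property. If $s\ge s_*$, $t\le s^{3/2}$, $B_j\le2\beta$ and $|\xi_j'|\le\beta$, then
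\begin{align}
B_{j-1}&\le B_j+C_1s^{-1/8},\label{eq:B}\\
\theta_j\frac{p(\eta_j)}{p(\eta_{j-1})}&\le(s/t)^{\varrho/2}\exp(C_1s^{-1/16}).\label{eq:theta}
\end{align}
\end{lemma}
\begin{IEEEproof}
For large $s$ we have $\eta_j\in U$, so (A1) holds on the ball of radius $1/\kappa$ about $\eta_j$. Put $\gamma=\sqrt{t/s}$. We first show that for $y$ in this ball,
\begin{equation}
\begin{aligned}
F_j^{-1}(\eta_j;y)&=\eta_j+(1-\gamma)H(y)^+r_y(\eta_j)+e,\\
|e|&\le C\big(\gamma|r_y(\eta_j)|+|\eta_j|\big)/s.
\end{aligned}
\label{eq:expand}
\end{equation}
The map is the identity along $\ker H(y)$. Consider a right singular vector with singular value $\mu>0$. Let $x$ and $g$ be the components of $\eta_j$ and $H^+\nu$ along it, and put $\omega_t=(1+t\mu^2)^{-1}$ and $a=\sqrt{\omega_s/\omega_t}$. The component of $\hat\eta_t$ is $(1-\omega_t)g$. By~\eqref{eq:closed}, the displacement is therefore
\[
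(1-a)(g-x)+(a\omega_t-\omega_s)g.
\]
Here $g-x$ is the component of $H^+r_y(\eta_j)$. Moreover,
\begin{equation}
\gamma(1-\omega_s)\le a\le\gamma,\qquad |a\omega_t-\omega_s|\le\omega_s\le\kappa^2/s.
\label{eq:a}
\end{equation}
Together with $|g|\le|x|+|g-x|$, these prove~\eqref{eq:expand}.

Take $y=\eta_j$ in~\eqref{eq:expand}. Since $\gamma|r(\eta_j)|\le2\beta/\sqrt s$, we get $|e|\le C\beta/s$ and $|G_j(\eta_j)-\eta_j|\le C\beta/\sqrt s$. By~\eqref{eq:bwd} and~\eqref{eq:design}, also $|y_j-\eta_j|\le C\beta/\sqrt s$, so $y_j$ lies in the ball for large $s$. Put $\rho=r_{y_j}(\eta_j)$. Taylor's theorem and $\sqrt t\le s^{3/4}$ give
\begin{equation}
|\rho-r(\eta_j)|\le C\beta^2/s,\quad \sqrt t\,|\rho-r(\eta_j)|\le Cs^{-1/8}.
\label{eq:rho}
\end{equation}
In particular $\sqrt t|\rho|\le C\beta$. Taking $y=y_j$ in~\eqref{eq:expand} now gives $|e|\le C\beta/s$ and
\begin{equation}
|\eta_{j-1}-\eta_j|\le C\beta/\sqrt s=Cs^{-7/16}.
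\label{eq:move}
\end{equation}

With $H=H(y_j)$ and the orthogonal projector $\Pi=HH^+$, it also gives
\[
r_{y_j}(\eta_{j-1})=(I-\Pi)\rho+\gamma\Pi\rho-He.
\]
This has norm at most $\gamma|\rho|+C\beta/s$. By Taylor's theorem it differs from $r(\eta_{j-1})$ by at most $C\beta^2/s$. Using~\eqref{eq:rho},
\[
\sqrt s\,|r(\eta_{j-1})|\le\sqrt t\,|r(\eta_j)|+Cs^{-1/8}.
\]
This and~\eqref{eq:move} prove~\eqref{eq:B}.

For~\eqref{eq:theta} we use Wedin's bound~\cite{wedin}, valid for matrices of equal size:
\[
\|X^+-Y^+\|\le3\max(\|X^+\|,\|Y^+\|)^2\,\|X-Y\|.
\]
With (A1) and~\eqref{eq:rho}, it yields
\[
|H(y_j)^+\rho-H(\eta_j)^+r(\eta_j)|\le C\beta^2/s.
\]
Subtracting the two instances of~\eqref{eq:expand}, we obtain
\[
|\xi_j-\xi_j'|=\frac{|G_j(\eta_j)-\eta_{j-1}|}{\delta_j}
\le\frac{C\gamma\beta^2}{\sqrt s}\le Cs^{-1/8}.
\]
Since $|\xi_j'|\le\beta$, this gives $\phi(\xi_j')/\phi(\xi_j)\le\exp(Cs^{-1/16})$. The determinant of $M_j(y_j)$ is a product of $\varrho$ factors $1/a$, so it is at most $\gamma^{-\varrho}e^{C/s}$ by~\eqref{eq:a}. Finally, (A2) and~\eqref{eq:move} give $p(\eta_j)/p(\eta_{j-1})\le\exp(C\beta^2/\sqrt s)$. Multiplying the three bounds proves~\eqref{eq:theta}.
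\end{IEEEproof}

The lemma says nothing about early steps or unusually large offsets. The random entry index makes it unnecessary to control them.

\begin{theorem}
\label{thm:uniform}
Under (A1) and (A2), for every $m\ge1$ the weight of Algorithm~\ref{alg} satisfies $\E w^m\le C\sigma^{m\varrho}$. If (A3) also holds, then
\[
\E(w/Z)^m\le C\qquad\text{for all }0<\sigma\le1.
\]
\end{theorem}
\begin{IEEEproof}
The sequence $\bar t_j$ grows at least geometrically. Hence $\sum_{j\ge1}\bar t_j^{-1/16}<\infty$, and $2^n\le C(1+t_n)^C$ for $n\le N$. Choose a constant $t_*\ge\max(1,s_*)$ so large that $\bar t_j\le\max(t_*,\bar t_{j-1})^{3/2}$ for all $j$, and
\[
C_1\sum_{\bar t_j\ge t_*}\bar t_j^{-1/8}\le1.
\]

For a given path define, with $\max\emptyset=0$,
\begin{align*}
\Xi&=\max\{t_{j-1}:|\xi_j'|>t_{j-1}^{1/16}\},\\
L&=\max(t_*,B_N^{16},\Xi).
\end{align*}
Let $J$ be the first index with $t_J>L$, or $J=N$ if there is none. In both cases $t_J\le L^{3/2}$.

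Lemma~\ref{lem:step} applies to every step $j>J$. Indeed, for such $j$ we have $t_{j-1}\ge t_J>L$, so $t_j\le t_{j-1}^{3/2}$ and $|\xi_j'|\le t_{j-1}^{1/16}$. Downward induction from $j=N$, using~\eqref{eq:B}, gives the remaining condition:
\[
B_j\le B_N+C_1\sum_{i>j}t_{i-1}^{-1/8}\le t_J^{1/16}+1\le2t_{j-1}^{1/16}.
\]
Keep only the term $n=J$ in the denominator of~\eqref{eq:w}, and use $\ell\le1$ and~\eqref{eq:theta}. The product telescopes, and
\begin{align*}
w&\le\frac1{\alpha_J}\prod_{j>J}\theta_j\frac{p(\eta_j)}{p(\eta_{j-1})}\\
&\le C2^J(t_J/\tau)^{\varrho/2}\le C\sigma^\varrho L^C.
\end{align*}
This bound holds for every path, including when $J=N$.

Since $w=\Gamma/q$,
\[
\E w^m=\int\Gamma w^{m-1}\le C\sigma^{(m-1)\varrho}\int\Gamma L^{m'},
\]
where $m'$ is a positive constant. We have $L^{m'}\le t_*^{m'}+B_N^{16m'}+\Xi^{m'}$. By~\eqref{eq:gamma} and Lemma~\ref{lem:volume}, the first two terms contribute at most $C\sigma^\varrho$ to the integral. Under $\Gamma$ the offsets $\xi_j'$ are standard normal and independent of $\eta_N$. The last term therefore contributes at most
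\[
Z\sum_{j\ge1}\bar t_j^{\,m'}\,\mathbb P\big(|\xi|>\bar t_j^{1/16}\big)\le C\sigma^\varrho,\qquad\xi\sim\phi.
\]
This proves the first assertion. The second follows from $Z\ge c\sigma^\varrho$.
\end{IEEEproof}

Now run a filter with $N_p$ particles drawn initially from $p_0$. At each time, select ancestors by multinomial resampling and apply Algorithm~\ref{alg}, with $\bar x$ and $P$ functions of the ancestor and the measurements. Let $\hat\pi_k$ be the normalized weighted sample. Expectations below are for fixed measurements.

\begin{corollary}
\label{cor:filter}
Suppose that at each time $i\le k$, (A1) and (A2) hold for all ancestors with a common $\kappa$ and a common rank $\varrho_i$. Suppose also that (A3) holds on a set of ancestors of $\pi_{i-1}$-probability at least $1/\kappa$. Then for $|f|\le1$,
\[
\E|\hat\pi_k(f)-\pi_k(f)|^2\le C_k/N_p,
\]
where $C_k$ does not depend on $\sigma\in(0,1]$.
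\end{corollary}
\begin{IEEEproof}
We follow the usual induction~\cite{crisan}. Let $\mathcal E_k$ be the supremum over $|f|\le1$ of the root mean squared error, so $\mathcal E_0\le N_p^{-1/2}$. Put
\[
Qf(x_{k-1})=\sigma^{-\varrho_k}\!\int fp\ell,\quad
Y(f)=\frac{\sigma^{-\varrho_k}}{N_p}\sum_iw^if(x_k^i).
\]
Lemma~\ref{lem:volume} gives $|Qf|\le C$ and $\pi_{k-1}(Q1)\ge c$. Given the past, the terms of $Y(f)$ are independent. By Theorems~\ref{thm:main} and~\ref{thm:uniform}, $Y(f)$ has conditional mean $\hat\pi_{k-1}(Qf)$ and conditional variance at most $C/N_p$. So the $L^2$ norm of $\epsilon(f)=Y(f)-\pi_{k-1}(Qf)$ is at most $C(N_p^{-1/2}+\mathcal E_{k-1})$. Since $\hat\pi_k(f)=Y(f)/Y(1)$ lies in $[-1,1]$,
\[
|\hat\pi_k(f)-\pi_k(f)|\le\frac{|\epsilon(f)|+|\epsilon(1)|}{\pi_{k-1}(Q1)}.
\]
Thus $\mathcal E_k\le C(N_p^{-1/2}+\mathcal E_{k-1})$.
\end{IEEEproof}

\subsection{Comparison with affine flows}

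For a given ancestor, the LEDH filter of~\cite{li} moves the particle by an affine map. No choice of that map gives a bound like Theorem~\ref{thm:uniform} on a curved level set.

\begin{theorem}
\label{thm:affine}
Fix $r$ and a bounded density $p$. Suppose that as $\sigma\to0$ the posterior $\pi^\sigma=p\ell/Z$ converges weakly to a law $\pi^0$ that is carried by a Lebesgue-null set and gives no mass to any affine hyperplane. Let $q^\sigma$ be the density of $M_\sigma\eta_0+b_\sigma$, where $\eta_0\sim p$ and the invertible matrix $M_\sigma$ and the vector $b_\sigma$ are arbitrary. Then the weight $w=p\ell/q^\sigma$ satisfies
\[
w/Z\to0\ \text{ in probability},\qquad\E(w/Z)^2\to\infty.
\]
\end{theorem}
\begin{IEEEproof}
For every Borel set $A$,
\[
\E\min(w/Z,1)\le q^\sigma(A)+\pi^\sigma(A^c).
\]
Let $\mu_\sigma$ be the smallest singular value of $M_\sigma$. By passing to subsequences, it suffices to treat two cases.

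If $\mu_\sigma$ is bounded away from $0$, the densities $q^\sigma$ are uniformly bounded. Take for $A$ an open set of arbitrarily small volume with $\pi^0(A)=1$. Then $q^\sigma(A)$ is uniformly small and $\pi^\sigma(A^c)\to0$.

If $\mu_\sigma\to0$, choose unit vectors $u_\sigma$ with $|M_\sigma^Tu_\sigma|=\mu_\sigma$. We may assume that $u_\sigma\to u$. Take for $A^c$ the slab $\{|u_\sigma^T(\eta-b_\sigma)|\le\sqrt{\mu_\sigma}\}$. Then $q^\sigma(A)\le\mathbb P(|\eta_0|>\mu_\sigma^{-1/2})\to0$. The law of $u_\sigma^T\eta$ under $\pi^\sigma$ converges to that of $u^T\eta$ under $\pi^0$, which has no atoms. So the distribution functions converge uniformly, and $\pi^\sigma(A^c)\to0$.

Thus $w/Z\to0$ in probability. Since $\E(w/Z)=1$, the second moments cannot stay bounded along any subsequence.
\end{IEEEproof}

A squared range measurement separates the two filters. Take $d=2$, $p=\phi$ and $r(\eta)=1-|\eta|^2$. Then (A1)--(A3) hold, and $\pi^0$ is uniform on the unit circle. As $\sigma\to0$, the effective sample fraction $Z^2/\E w^2$ tends to zero for the flow of~\cite{li}, whatever its steps. For the tethered flow it stays above a positive constant.

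\subsection{Optimality of the number of steps}

Let $d=S=1$ and $p=\phi$. Let $\mathcal R$ be the class of smooth functions $r$ with $\frac12\le r'\le\frac32$, $|r''|\le1$ and a zero in $[0,1]$. These satisfy (A1)--(A3) with $\kappa=2$. By Theorem~\ref{thm:uniform}, $O(\log\log(1/\sigma))$ evaluations give a weight with bounded relative variance, uniformly on $\mathcal R$.

\begin{theorem}
\label{thm:lower}
Let a randomized algorithm evaluate $r$ and any of its derivatives at $n$ adaptively chosen points. Suppose that for every $r\in\mathcal R$ it returns an exactly weighted pair $(\eta,w)$ with $\E w^2\le\Lambda Z^2$. Then for small $\sigma$,
\[
n\ge\log_3\log(1/\sigma)-C_\Lambda,
\]
where $C_\Lambda$ depends only on $\Lambda$.
\end{theorem}
\begin{IEEEproof}
For $r\in\mathcal R$ we have $Z\ge c\sigma$ and $r'\ge\frac12$. So there is an absolute constant $C_0$ such that the interval $A$ of radius $C_0\sigma$ about the zero of $r$ has posterior mass at least $\frac12$. By~\eqref{eq:exact} and the Cauchy--Schwarz inequality,
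\begin{equation}
\mathbb P(\eta\in A)\ge1/(4\Lambda).
\label{eq:hit}
\end{equation}

We construct a random $r$ whose zero is hard to find. Take a smooth $\psi$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Take $0<c_0\le1$ with $c_0|\psi'|\le\frac12$ and $c_0|\psi''|\le1$. Put $a_0=c_0/(32\Lambda)$ and $a_{i+1}=a_i^3$, noting that $\Lambda\ge1$. With $U_i$ independent and uniform on $[0,1]$, define $\chi_0=0$, $\chi_{i+1}=\chi_i+c_0a_i^2U_i$ and
\[
r(\eta)=\eta-\sum_{i=0}^nc_0a_i^2U_i\,\psi\Big(\frac{\eta-\chi_i}{a_i}\Big).
\]
Let $I_i=[\chi_i-a_i,\chi_i+a_i]$. The $i$-th bump is constant on $I_{i+1}$, so the derivatives of different bumps have disjoint supports. Hence $r\in\mathcal R$, with zero $\chi_{n+1}$. Outside $I_i$, the function $r$ depends only on $U_0,\ldots,U_{i-1}$.

Count the output $\eta$ as query $n+1$, and call query $i$ a hit if it lies in $I_i$. If there is no hit before query $i$, that query coincides with a function of $U_0,\ldots,U_{i-2}$ and the algorithm's own randomness. Given these variables, $\chi_i$ is uniform on an interval of length $c_0a_{i-1}^2$. The probability that the first hit is query $i$ is therefore at most $2a_i/(c_0a_{i-1}^2)=2a_{i-1}/c_0$. Summing over $i$,
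\[
\mathbb P(\eta\in I_{n+1})\le4a_0/c_0=1/(8\Lambda).
\]
If $C_0\sigma\le a_{n+1}$, then $A\subset I_{n+1}$, which contradicts~\eqref{eq:hit}. Hence $a_0^{3^{n+1}}<C_0\sigma$, and taking logarithms twice completes the proof.
\end{IEEEproof}

\section{Conclusions}
\label{sec:conc}

Exact particle flow weights require neither small steps nor an auxiliary trajectory. The LEDH flow is globally invertible in continuous time, and tethering the linearization point to the particle gives an invertible discretization that uses first derivatives only. Under (A1)--(A3) its weights remain well behaved as the measurement noise vanishes, with a number of steps of optimal order. Affine flows cannot achieve this on curved level sets.

The results are theoretical, and we report no simulations. The constants in Section~\ref{sec:noise} depend on the dimension, and those of Corollary~\ref{cor:filter} may grow with time. At level sets where the rank of the measurement Jacobian changes, the weights remain exact but we have no noise-uniform bound. That case, and the practical choice of the radii $\delta_j$, remain open.

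\end{document}
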